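\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Phase diagrams of generalized gauge actions]{The phase diagrams of generalized gauge actions on the simple $C^*$-algebras of locally injective surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite{Th1} Thomsen identified the $C^*$-algebra $C^*_r(\Gamma_\varphi)$ of a locally injective surjection $\varphi$ of a compact metric space $X$ with that of a local homeomorphism, and used this to study the generalized gauge action $\alpha^F$ given by a potential $F$. He found bounds for the inverse temperatures $\beta$ at which $\alpha^F$ has KMS states, and conditions under which there is at least one such $\beta$. These results are steps towards a larger question: which phase diagrams can such a model have? By the phase diagram we mean the \emph{KMS bundle}, which consists of the simplexes of $\beta$-KMS states for all $\beta$ together with the topology that ties them together.

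For flows in general the answer is known. By work which started with Bratteli, Elliott and Kishimoto, \cite{BEK}, and was completed by Elliott, Sato and Thomsen, \cite{ET}, \cite{EST}, the KMS bundles of flows on simple unital separable $C^*$-algebras are exactly the so-called proper simplex bundles. The algebra can often be prescribed, \cite{ES}, \cite{Ne}; for example, Elliott and Sato realize every bundle with a one-point fibre over $0$ on any irrational rotation algebra. These flows come from $K$-theory and classification, and there is no reason for them to be given by a potential.

About the flows $\alpha^F$ much less has been known. There are uniqueness theorems for expansive maps, \cite{KR}, and examples of phase transitions, \cite{Th2}, and for the related actions on UHF algebras there are examples where the simplex varies wildly with $\beta$, \cite{Th3}. When $\varphi$ is a homeomorphism, so that $C^*_r(\Gamma_\varphi)=C(X)\rtimes_\varphi\Z$, Christensen and Thomsen determined the possible sets of inverse temperatures in \cite{CT}. For a minimal homeomorphism the set is $\{0\}$ or $\R$. They left open the question of how the simplexes can vary with $\beta$, and described it as a difficult problem in ergodic theory.

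In this paper we determine the KMS bundles completely in the simple case. We first answer the question from \cite{CT} for each individual minimal homeomorphism of an infinite compact metric space. By Theorem \ref{main1}, a proper simplex bundle is the KMS bundle of some $\alpha^F$ on $C(X)\rtimes_\varphi\Z$ if and only if its set of inverse temperatures is $\{0\}$ or $\R$ and its fibre over $0$ is the simplex of $\varphi$-invariant probability measures. Nothing is assumed about dimension or mean dimension, so the crossed product need not be classifiable. For irrational rotations the theorem describes all possible failures, in the class $C^1$, of the uniqueness theorem of Douady and Yoccoz for automorphic measures, \cite{DY}.

We then let $\varphi$ range over all locally injective surjections for which $C^*_r(\Gamma_\varphi)$ is simple. By Theorem \ref{main2}, a proper simplex bundle is the KMS bundle of a generalized gauge action on such an algebra if and only if its set of inverse temperatures is
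$$
\{0\},\qquad \R,\qquad\text{or}\qquad \{\beta\neq 0:\ 1/\beta\in I\}\ \text{ for a compact interval } I .
$$
All bundles of the third kind occur for one and the same $2$-to-$1$ local homeomorphism of the Cantor set. For the gauge action itself, where $F=1$, Theorem \ref{main3} shows that a bundle occurs if and only if its set of inverse temperatures is $\{0\}$ or a compact interval in $(0,\infty)$. Thus the set of temperatures is severely restricted, while the simplexes over it are not restricted at all.

The main work lies in Section \ref{homeo}, where the potential is built as a limit of coboundaries, in the spirit of Anosov and Katok, \cite{AK}. The bundle is first written as an inverse limit of finite-dimensional simplexes, by a parametrized version of a theorem of Lazar and Lindenstrauss, \cite{LL}. Each coboundary forces all conformal measures onto finitely many labelled pieces of orbit, and the next one makes the masses of these pieces follow the connecting map of the inverse limit. Approximate intertwining of inverse limits was used for KMS states in \cite{Th3}, and approximation by quotients of exponential sums was used by Christensen and Vaes in \cite{CV}. In Section \ref{general} the result is carried over to non-injective maps by an argument which goes back to Choquet and Deny, \cite{CD}.

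\section{Recap about KMS bundles and conformal measures}\label{recap}

A \emph{proper simplex bundle}, \cite{ET}, is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$ such that each fibre $S_\beta=\pi^{-1}(\beta)$ is a metrizable Choquet simplex, possibly empty, and such that the space $\mathcal A(S)$ of continuous fibrewise affine real functions separates the points of $S$. An isomorphism is a fibrewise affine homeomorphism which respects the maps to $\R$. By properness it suffices to check continuity in one direction. There is a sequence $f_1,f_2,\dots$ in $\mathcal A(S)$ which separates points and satisfies $|f_k|\le 1$, and
\begin{equation}\label{embed}
(\pi,f_1,f_2,\dots):S\to\R\times[-1,1]^{\mathbb N}
\end{equation}
identifies $S$ with a closed subset of the product. The \emph{KMS bundle} of a flow on a unital separable $C^*$-algebra is the set of pairs $(\omega,\beta)$ where $\omega$ is a $\beta$-KMS state, with the weak* topology in the first variable. Here a $0$-KMS state is an invariant trace state. The KMS bundle is a proper simplex bundle, \cite{ET}.

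By Proposition 4.1 and Theorem 5.4 of \cite{Th1}, every generalized gauge action on the algebra of a locally injective surjection is conjugate to one where the map is a local homeomorphism and the potential is continuous. We assume therefore that $\varphi$ is a surjective local homeomorphism of a compact metric space $X$. From now on $C(X)$ denotes the real continuous functions, $M(X)$ the Borel probability measures with the weak* topology, and $M_\varphi(X)$ the $\varphi$-invariant ones. For $G\in C(X)$ set
$$
L_{-G}(f)(x)=\sum_{y\in\varphi^{-1}(x)}e^{-G(y)}f(y).
$$
A measure $m\in M(X)$ is \emph{$e^G$-conformal} when $m\circ L_{-G}=m$. Equivalently, $m(\varphi(B))=\int_Be^G\,dm$ for all Borel sets $B$ on which $\varphi$ is injective. The set of such pairs $(m,G)$ is closed in $M(X)\times C(X)$. For $F\in C(X)$ set
$$
\mathcal C(F)=\{(m,\beta)\in M(X)\times\R:\ m\text{ is $e^{\beta F}$-conformal}\}.
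$$
Restriction of states maps the KMS bundle of $\alpha^F$ onto $\mathcal C(F)$, and it is an isomorphism when $\varphi$ has no periodic points; see Proposition II.5.4 of \cite{Re} or Theorem 1.3 of \cite{N}.

We call $\varphi$ \emph{irreducible} when $\emptyset$ and $X$ are the only open sets $V$ with $\varphi^{-1}(V)=V$. For a homeomorphism this is minimality. If $C^*_r(\Gamma_\varphi)$ is simple, then $\varphi$ is irreducible and $X$ is infinite. If $\varphi$ is irreducible and has no periodic points, then $C^*_r(\Gamma_\varphi)$ is simple. See Section II.4 of \cite{Re}.

We use the notation
$$
\nabla f=f\circ\varphi-f,\qquad A_Nf=\frac1N\sum_{k=0}^{N-1}f\circ\varphi^k,\qquad m[h]=\frac{e^h\,m}{m(e^h)} .
$$
Note that $m[h]$ is $e^{G+\nabla h}$-conformal when $m$ is $e^G$-conformal. For a finite subset $\cF$ of the unit ball of $C(X)$ and a signed measure $m$ we write $\|m\|_\cF=\max_{f\in\cF}|m(f)|$. For a finite set $J$ we let $\Delta(J)$ be the simplex of probability vectors over $J$, with vertices $e_j$ and the $\ell^1$-norm. A matrix is \emph{stochastic} when its columns are probability vectors; it is then a contraction for this norm.

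\section{A proper simplex bundle as an inverse limit}

\begin{prop}\label{limit}
Let $(S,\pi)$ be a proper simplex bundle with $\pi(S)=\R$. For $n\ge1$ there are a finite set $J_n$, a continuous fibrewise affine map $\xi_n:S\to\Delta(J_n)$, a stochastic $J_n\times J_{n+1}$ matrix $M_n(\beta)$ depending continuously on $\beta\in\R$, and extreme points $\mu_{n,j}$, $j\in J_n$, of $S_0$ such that the following hold.
\begin{enumerate}
\item[1)] For each $\beta$ the map $s\mapsto(\xi_n(s))_n$ is a bijection from $S_\beta$ onto
$$
\Big\{(\zeta_n)\in\prod_n\Delta(J_n):\ \zeta_n=M_n(\beta)\zeta_{n+1}\text{ for all }n\Big\}.
$$
\item[2)] Set $r_n(s)=\sum_j\xi_n(s)_j\,\mu_{n,j}\in S_0$. If $n_k\to\infty$ and $s_k\to s\in S_0$, then $r_{n_k}(s_k)\to s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal G\subseteq\mathcal A(S)$ be finite, $n\in\mathbb N$ and $\delta>0$. We claim that there are a finite set $J$, a continuous fibrewise affine map $p:S\to\Delta(J)$ and points $s_j\in S$ such that, when $|\pi(s)|\le n$,
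\begin{equation}\label{local}
p(s)_j>0\ \Rightarrow\ |\pi(s)-\pi(s_j)|<\delta,\qquad
\Big|f(s)-\sum_jp(s)_jf(s_j)\Big|<\delta\quad(f\in\mathcal G).
\end{equation}
Fix $\beta$. By \cite{LL}, $S_\beta$ is an inverse limit of finite-dimensional simplexes under surjective affine maps. The barycentric coordinates at a late stage and pre-images $s_j\in S_\beta$ of the vertices satisfy the second condition in \eqref{local} on $S_\beta$. After a small perturbation the coordinates are strictly positive. Every continuous affine function on $S_\beta$ extends to an element of $\mathcal A(S)$ by Lemma 4.4 of \cite{ET}, so we can extend the coordinates to elements of $\mathcal A(S)$ with sum $1$. Since $\pi$ is proper they remain positive and satisfy \eqref{local} over an open interval around $\beta$. Cover $[-n,n]$ by finitely many such intervals, and choose continuous functions $\kappa_l\geq 0$ supported in them whose sum is at most $1$ on $\R$ and equal to $1$ on $[-n,n]$. Multiply the coordinates belonging to the $l$'th interval by $\kappa_l\circ\pi$, and add $1-\sum_l\kappa_l\circ\pi$ to one of the products. The resulting functions are the coordinates of the desired map $p$.

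Let $f_1,f_2,\dots$ be as in \eqref{embed}. We construct $J_n$, $p_n$, $s_{n,j}$ and, for $n\geq 2$, $M_{n-1}$ recursively, and we write $M_{k,n}=M_kM_{k+1}\cdots M_{n-1}$, with $M_{n,n}=1$. At stage $n$ choose $0<\delta_n\le2^{-n}/\#J_{n-1}$, where $\#J_0=1$, so small that the matrices $M_{k,n-1}$, $k\le n-1$, vary by at most $2^{-n}$ on subintervals of $[-n,n]$ of length $2\delta_n$. Apply the claim with $\delta=\delta_n$ and with $\mathcal G$ consisting of $f_1,\dots,f_n$ and the coordinates of $p_{n-1}$. This gives $J_n$, $p_n$ and $s_{n,j}$. The intervals of radius $\delta_n$ around the points $\pi(s_{n,j})$ cover $[-n,n]$. Hence there are continuous maps $w_j:\R\to\Delta(J_n)$, $j\in J_n$, such that for $|\beta|\le n$ we have $w_j(\beta)=e_j$ when $|\beta-\pi(s_{n,j})|\le\delta_n$, and $w_j(\beta)_i=0$ when $|\beta-\pi(s_{n,i})|\ge2\delta_n$. Let the $j$'th column of $M_{n-1}(\beta)$ be $\sum_iw_j(\beta)_i\,p_{n-1}(s_{n,i})$.

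By \eqref{local}, $\|p_{n-1}(s)-M_{n-1}(\pi(s))p_n(s)\|\le2^{-n}$ when $|\pi(s)|\le n$. The limit $\xi_k(s)=\lim_nM_{k,n}(\pi(s))p_n(s)$ therefore exists locally uniformly, $\xi_k(s)=M_k(\pi(s))\xi_{k+1}(s)$, and
\begin{equation}\label{xip}
\|\xi_k(s)-M_{k,n}(\pi(s))p_n(s)\|\le2^{-n}\qquad(k\le n,\ |\pi(s)|\le n).
\end{equation}
From \eqref{local} and \eqref{xip} we get $f_i(s)=\lim_n\sum_j\xi_n(s)_jf_i(s_{n,j})$ for all $i$, so the map in 1) is injective. Let $(\zeta_n)$ be an element of the inverse limit over $\beta$, and let $n>|\beta|+1$. By the definition of $M_n$ we have $\zeta_n=M_n(\beta)\zeta_{n+1}=\int p_n\,d\rho_n$ for a probability measure $\rho_n$ on $\{s:|\pi(s)-\beta|\le2\delta_{n+1}\}$. By \eqref{xip} and the choice of $\delta_{n+1}$,
$$
\Big\|\zeta_k-\int\xi_k\,d\rho_n\Big\|\le2^{1-n}\qquad(k\le n).
$$
A weak* condensation point of $\{\rho_n\}$ is a probability measure on $S_\beta$, and its barycenter $s$ satisfies $\xi_k(s)=\zeta_k$ for all $k$. This proves 1).

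Set $d(s,s')=\sum_i2^{-i}|f_i(s)-f_i(s')|$. By compactness $d(s,S_0)\to0$ as $\pi(s)\to0$. Choose a finite convex combination $s'_{n,j}=\sum_l\lambda_{n,j,l}\,\mu_{n,(j,l)}$ of extreme points of $S_0$ with $d(s_{n,j},s'_{n,j})\le d(s_{n,j},S_0)+1/n$. If $n_k\to\infty$ and $s_k\to s\in S_0$, it follows from \eqref{local} and \eqref{xip} that $\sum_j\xi_{n_k}(s_k)_jf_i(s'_{n_k,j})\to f_i(s)$ for all $i$. Hence 2) holds with $s'_{n,j}$ in place of $\mu_{n,j}$. To get extreme points, replace $J_n$ by the set of pairs $(j,l)$, replace $\xi_n$ by the vector with entries $\lambda_{n,j,l}\,\xi_n(s)_j$, and replace $M_n$ by the matrix with entry $\lambda_{n,j,l}\,M_n(\beta)_{jj'}$ at $((j,l),(j',l'))$. This preserves 1).
\end{proof}

\section{KMS states for a minimal homeomorphism}\label{homeo}

In this section $\varphi$ is a minimal homeomorphism of an infinite compact metric space $X$. Let $\mathcal B$ be the space of $F\in C(X)$ with $\mu(F)=0$ for all $\mu\in M_\varphi(X)$. It is the closure of $\{\nabla H:H\in C(X)\}$, cf. \cite{CT}, and $A_NF\to0$ uniformly when $F\in\mathcal B$.

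\subsection{Slowly varying functions}

The function $n$ in the next proof comes from Lemma 3.3 of \cite{Li}.

\begin{lemma}\label{plateau}
Let $Q$ be a finite set and $q\in\Delta(Q)$. There are continuous maps $\psi^l:X\to\Delta(Q)$ such that $\|\nabla\psi^l\|\to0$ and
$$
\liminf_{l\to\infty}\ \inf_{\mu\in M_\varphi(X)}\mu(\{\psi^l=e_\omega\})\ge q_\omega\qquad(\omega\in Q).
$$
\end{lemma}

\begin{proof}
Let $l\ge2$ and choose a non-empty open set $V$ such that the sets $\varphi^k(V)$, $0\le k<l^3$, are disjoint. Let $\kappa:X\to[0,1]$ be continuous, equal to $1$ off $V$ and equal to $0$ on a non-empty open set. By minimality
$$
n=\sum_{k\ge1}\prod_{i=1}^k\kappa\circ\varphi^{-i}
$$
is a finite sum. Since $n\circ\varphi=\kappa\cdot(1+n)$ we have $n\circ\varphi=n+1$ off $V$. Let $\theta:\R\to\Delta(Q)$ be continuous with period $l^2$, and equal to $e_\omega$ on an interval of length $q_\omega l^2-1$ whenever this number is positive. Set $\psi^l=A_l(\theta\circ n)$. Then $\|\nabla\psi^l\|\le2/l$. If $\varphi^k(x)\notin V$ for $0\le k<2l^2$, then $\psi^l(\varphi^k(x))=e_\omega$ for at least $q_\omega l^2-l-1$ of the numbers $k\in\{0,\dots,l^2-1\}$. The set of such $x$ has measure at least $1-2/l$ for every invariant measure, and the lemma follows.
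\end{proof}

\begin{lemma}\label{freeze}
Let $\chi^l:X\to\Delta(Q)$ be continuous with $\|\nabla\chi^l\|\to0$, and let $\nu_l$ be $e^{G_l}$-conformal, where $\|G_l\|\to0$. Every weak* condensation point of the images of $\nu_l$ under $x\mapsto(x,\chi^l(x))$ has the form $\int\mu_z\otimes\delta_z\,d\rho(z)$, where $\rho\in M(\Delta(Q))$ and $\mu_z\in M_\varphi(X)$.
\end{lemma}

\begin{proof}
For $f\in C(X\times\Delta(Q))$ we have
\begin{align*}
\int f(\varphi(x),\chi^l(x))\,d\nu_l&=\int f(\varphi(x),\chi^l(\varphi(x)))e^{G_l(x)}\,d\nu_l+o(1)\\
&=\int f(x,\chi^l(x))\,d\nu_l+o(1).
\end{align*}
A condensation point is therefore invariant under $\varphi\times\operatorname{id}$. Disintegrate it over $\Delta(Q)$.
\end{proof}

The next lemma shows that a slowly varying weight can move all invariant measures at once to a place where the orbits look like those of a prescribed ergodic measure.

\begin{lemma}\label{localize}
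Let $J$ be a finite set. For $j\in J$ let $H_j\in C(X)$ and let $\mu_j\in M_\varphi(X)$ be ergodic. Let $\cF$ be a finite subset of the unit ball of $C(X)$, and let $0<b<B$ and $\delta,\eta>0$. There are a continuous map $\chi:X\to\Delta(J)$ and functions $g_j\in C(X)$, with $\|\nabla\chi\|<\eta$ and $\|\nabla g_j\|<\eta$, such that the following holds for $H=\sum_j\chi_jH_j$. When $\mu\in M_\varphi(X)$, $j\in J$ and $b\le|\beta|\le B$, the measure $\sigma=\mu[\beta H-|\beta|g_j]$ satisfies
$$
\sigma(\chi_j)>1-\delta\qquad\text{and}\qquad\|\sigma-\mu_j[\beta H_j]\|_\cF<\delta .
$$
\end{lemma}

\begin{proof}
Set $C=2\exp(B\max_j\|H_j\|)$ and let $0<\theta<1$. The set
$$
\mathcal K_j=\big\{\big(f-\mu_j[\beta H_j](f)\big)e^{\beta H_j}:\ f\in\cF,\ |\beta|\le B\big\}
$$
is compact in $C(X)$, and its elements have norm at most $C$ and $\mu_j$-integral $0$. By the mean ergodic theorem there is an $N$ such that the continuous functions $u_j=\sup_{G\in\mathcal K_j}|A_NG|$ satisfy $\mu_j(u_j)<\theta$. The $\mu_j$ have no atoms, and Ces\`aro convergence implies Abel convergence. By Birkhoff's theorem there are therefore points $x_j$, lying in different orbits, and an $\varepsilon\in(0,\eta)$ such that
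\begin{equation}\label{abel}
\sum_{k\in\Z}e^{-\lambda|k|}u_j(\varphi^k(x_j))<\theta\sum_{k\in\Z}e^{-\lambda|k|}\qquad(0<\lambda\le B\varepsilon).
\end{equation}
We arrange also that $e^{B\varepsilon N}-1<\theta$, and choose $L$ such that $\sum_{|k|>L}e^{-b\varepsilon|k|}<\theta$.

Take an integer $N'>2/\eta$ and a continuous map $\chi':X\to\Delta(J)$ which for each $j$ equals $e_j$ near the finite set $\{\varphi^k(x_j):|k|\le L+N'\}$. Set $\chi=A_{N'}\chi'$. Then $\|\nabla\chi\|<\eta$. Choose an open neighborhood $U_j$ of $x_j$ so small that the sets $\varphi^k(U_j)$, $|k|\le L$, are disjoint, and such that $\chi=e_j$ and $u_j\le u_j(\varphi^k(x_j))+\theta$ on $\varphi^k(U_j)$ for $|k|\leq L$.

Let $V_j$ be a non-empty open set with closure in $U_j$, and choose $R$ such that $\bigcup_{|k|<R}\varphi^k(V_j)=X$. Let $v_j:X\to[0,R]$ be continuous, equal to $0$ on $V_j$ and equal to $R$ off $U_j$. Set
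$$
d_j(x)=\min_{k\in\Z}\big(|k|+v_j(\varphi^k(x))\big),\qquad g_j=\varepsilon d_j .
$$
Then $d_j<R$, $d_j$ is continuous, and $\|\nabla d_j\|\le1$. If $k$ realizes the minimum at $x$, then $\varphi^k(x)\in U_j$ and $d_j(x)\ge|k|+d_j(\varphi^k(x))$.

Fix $\mu$, $j$ and $\beta$ as in the lemma. Set $\lambda=|\beta|\varepsilon$, $w=e^{-\lambda d_j}$ and $\nu=\mu[-\lambda d_j]$. By the properties of $d_j$,
$$
\sum_{|k|\le L}e^{-\lambda|k|}(1_{U_j}w)\circ\varphi^k\ \le\ w\ \le\ \sum_{k\in\Z}e^{-\lambda|k|}(1_{U_j}w)\circ\varphi^k ,
$$
where the left sum has at most one non-zero term at each point. Since $\mu$ is invariant it follows that
$$
\nu(u)\le\Big(\sum_{|k|\le L}e^{-\lambda|k|}\Big)^{-1}\sup_{y\in U_j}\sum_{k\in\Z}e^{-\lambda|k|}u(\varphi^k(y))
$$
for every Borel function $u\ge0$. By \eqref{abel} and the choice of $L$ and $U_j$ this gives
$$
\nu(\{\chi\neq e_j\})\le\theta\qquad\text{and}\qquad\nu(u_j)\le(3+C)\theta .
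$$
For $0\le k<N$ we have $|w\circ\varphi^{-k}-w|\le\theta w$. Hence $|\nu(G)-\nu(A_NG)|\le C\theta$, and so $|\nu(G)|\le(3+2C)\theta$, for all $G\in\mathcal K_j$. Now $\sigma=\nu[\beta H]$, where $2/C\le e^{\beta H}\le C/2$ and $H=H_j$ on $\{\chi=e_j\}$. We conclude that $\sigma(\chi_j)\ge1-C^2\theta$ and that
$$
|\sigma(f)-\mu_j[\beta H_j](f)|=\frac{\big|\nu\big((f-\mu_j[\beta H_j](f))e^{\beta H}\big)\big|}{\nu(e^{\beta H})}\le C(3+4C)\theta
$$
for $f\in\cF$. It suffices to choose $\theta$ small enough at the outset.
\end{proof}

We next mix the measures of Lemma \ref{localize} in proportions which depend on $\beta$ in a prescribed way.

\begin{lemma}\label{mix}
Let $J,J'$ be finite sets and $M(\beta)$ a stochastic $J\times J'$ matrix depending continuously on $\beta$. Let $H$ and $g_i$, $i\in J$, be elements of $C(X)$ with $\|\nabla g_i\|<\eta$, and let $\mu_j\in M_\varphi(X)$, $j\in J'$, be ergodic. Let $\cF$ be a finite subset of the unit ball of $C(X)$, let $b>0$ and $0<\delta<1$, set $a=3b\,\#J'$ and let $B\ge a$. Denote by $K_\beta$ the closed convex hull of
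$$
\{\mu[\beta H-|\beta|g_i]:\ \mu\in M_\varphi(X),\ i\in J\}.
$$
There are functions $h_j\in C(X)$, $j\in J'$, with $\|\nabla h_j\|<\eta$, a function $t:[-B,B]\to[0,1]$ and an $\eta'>0$ with the following properties.
\begin{enumerate}
\item[1)] $t(\beta)\le\delta$ when $|\beta|\le b$, and $t(\beta)\ge1-\delta$ when $|\beta|\ge a$. For all $j\in J'$ and $|\beta|\le B$,
$$
\Big\|\mu_j[\beta(H+h_j)]-(1-t(\beta))\mu_j[\beta H]-t(\beta)\sum_iM(\beta)_{ij}\,\mu_j[\beta H-|\beta|g_i]\Big\|_\cF<\delta .
$$
\item[2)] Let $\chi:X\to\Delta(J')$ be continuous with $\|\nabla\chi\|\le\eta'$, and let $F\in C(X)$ satisfy $\|F-\nabla(H+\sum_j\chi_jh_j)\|\le\eta'$. If $a\le|\beta|\le B$ and $m$ is $e^{\beta F}$-conformal, then $\dist_\cF(m,K_\beta)<\delta$, the distance being measured with $\|\cdot\|_\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\beta=\epsilon u$ with $\epsilon=\pm1$ and $u\in[0,B]$. Set
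$$
p_{ij\epsilon}(u)=M(\beta)_{ij}\,\frac{\mu_j(e^{\beta H})}{\mu_j(e^{\beta H-ug_i})} .
$$
By Bernstein's theorem in the variable $e^u/(1+e^u)$, these non-negative functions can be approximated uniformly on $[0,B]$, as well as we like, by functions
$$
\tilde p_{ij\epsilon}(u)=(1+e^u)^{-N}\sum_{k=0}^Nc_{(i,j,\epsilon,k)}e^{ku}
$$
with a common $N$ and strictly positive coefficients. Let $Q$ consist of $0$ and the quadruples $\omega=(i,j,\epsilon,k)$. Let $R$ be a large number, to be chosen after the $\tilde p_{ij\epsilon}$. For $\omega=(i,j,\epsilon,k)$ and $z\in\Delta(J')$ set
$$
q_\omega=e^{-2bR}c_\omega,\qquad v_{\omega,z}=\epsilon\big(z_j(R+k)-g_i\big),
$$
and set $q_0=1-\sum_{\omega\ne0}q_\omega>0$ and $v_{0,z}=0$. For a family $\boldsymbol\nu=(\nu_\omega)_{\omega\in Q}$ in $M_\varphi(X)$ consider the measure
$$
\Lambda(\beta,z,\boldsymbol\nu)=\sum_{\omega\in Q}q_\omega e^{\beta(H+v_{\omega,z})}\nu_\omega
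$$
and its normalization $\widehat\Lambda(\beta,z,\boldsymbol\nu)\in M(X)$. We make two observations.

First, let $z=e_j$ and let all $\nu_\omega$ be equal to $\mu_j$. The terms with $\omega\neq0$ whose second index is not $j$, or whose sign is not the sign $\epsilon$ of $\beta$, have total mass $O(e^{-2bR})$. With $E(u)=e^{R(u-2b)}(1+e^u)^N$ we get
$$
\Lambda=e^{\beta H}\mu_j+E(u)\sum_i\tilde p_{ij\epsilon}(u)e^{\beta H-ug_i}\mu_j+O(e^{-2bR})
$$
in total variation, uniformly in $\beta$. Set $t(\beta)=E(u)/(1+E(u))$ and divide by $(1+E(u))\mu_j(e^{\beta H})$. If the $\tilde p_{ij\epsilon}$ are close enough to the $p_{ij\epsilon}$, and $R$ is then large enough, we see that $t$ has the properties stated in 1) and that $\widehat\Lambda$ is within $\delta/2$ of
$$
(1-t(\beta))\mu_j[\beta H]+t(\beta)\sum_iM(\beta)_{ij}\,\mu_j[\beta H-ug_i]
$$
in total variation.

Second, let $z$ and $\boldsymbol\nu$ be arbitrary and $u\ge a$. The terms of $\Lambda$ with the sign of $\beta$ are multiples of elements of $K_\beta$. There is a $j$ with $uz_j\ge3b$, so their total mass is at least a positive constant times $e^{bR}$. The total mass of the other terms is bounded independently of $R$. For large $R$ we have therefore $\dist_\cF(\widehat\Lambda,K_\beta)<\delta/2$ for all such $\beta$, $z$ and $\boldsymbol\nu$.

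Fix $R$, let $\psi^l$ be the maps which Lemma \ref{plateau} gives for $q$, and set
$$
h_z^l=\sum_\omega\psi^l_\omega v_{\omega,z}.
$$
This function is affine in $z$, and $\|\nabla h^l_z\|<\eta$ for large $l$. Let $\beta_l\to\beta$, $z_l\to z$ and $\mu^l\in M_\varphi(X)$. By Lemmas \ref{plateau} and \ref{freeze}, any condensation point of the images of $\mu^l$ in $X\times\Delta(Q)$ has the form $\sum_\omega q_\omega\,\nu_\omega\otimes\delta_{e_\omega}$ with $\nu_\omega\in M_\varphi(X)$. Along the corresponding subsequence,
$$
\mu^l[\beta_l(H+h^l_{z_l})]\to\widehat\Lambda(\beta,z,\boldsymbol\nu).
$$
If $\mu^l=\mu_j$ for all $l$, then $\sum_\omega q_\omega\nu_\omega=\mu_j$, and by ergodicity all $\nu_\omega$ are equal to $\mu_j$. Since $t(\beta)$ and $\dist_\cF(m,K_\beta)$ depend continuously on $\beta$ and $m$, the two observations and compactness show that the following hold for all large $l$: property 1) is satisfied by $h_j=h^l_{e_j}$, and
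\begin{equation}\label{frozen}
\dist_\cF\Big(\mu\Big[\beta\Big(H+\sum_jz_jh_j\Big)\Big],K_\beta\Big)\le\frac{3\delta}4
\end{equation}
for all $\mu\in M_\varphi(X)$, $z\in\Delta(J')$ and $a\le|\beta|\le B$. Fix such an $l$.

Assume that 2) fails for $\eta'=1/k$ for every $k$, with data $\chi^k,F_k,\beta_k,m_k$. We may assume that $\beta_k\to\beta$. The measure $\nu_k=m_k[-\beta_k(H+\sum_j\chi^k_jh_j)]$ is $e^{G_k}$-conformal with $\|G_k\|\le B/k$. By Lemma \ref{freeze} a subsequence of $m_k=\nu_k[\beta_k(H+\sum_j\chi^k_jh_j)]$ converges to the normalization of a measure $\int e^{\beta(H+\sum_jz_jh_j)}\mu_z\,d\rho(z)$. This limit is an average of measures of the kind occurring in \eqref{frozen}. Since $K_\beta$ is convex, its distance to $K_\beta$ is at most $3\delta/4$, which is a contradiction.
\end{proof}

\subsection{Construction of the potential}

\begin{thm}\label{main1}
Let $\varphi$ be a minimal homeomorphism of an infinite compact metric space $X$ and let $(S,\pi)$ be a proper simplex bundle. The following are equivalent.
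\begin{enumerate}
\item[1)] There is an $F\in C(X)$ such that the KMS bundle of $\alpha^F$ on $C^*_r(\Gamma_\varphi)$ is isomorphic to $(S,\pi)$.
\item[2)] $S_0$ is affinely homeomorphic to $M_\varphi(X)$, and $\pi(S)$ is $\{0\}$ or $\R$.
\end{enumerate}
When 2) holds and $\pi(S)=\R$, we can choose $F$ in $\mathcal B$, arbitrarily close to any given element of $\mathcal B$, and such that no $e^{\beta F}$-conformal measure has atoms.
\end{thm}

\begin{proof}
The fibre of $\mathcal C(F)$ over $0$ is $M_\varphi(X)$, and the set of inverse temperatures is $\{0\}$ or $\R$ by \cite{CT}. So 1) implies 2). Assume 2). If $\pi(S)=\{0\}$ we take $F=1$. Let $\pi(S)=\R$, identify $S_0$ with $M_\varphi(X)$, and take $J_n,\xi_n,M_n,\mu_{n,j}$ from Proposition \ref{limit}. The $\mu_{n,j}$ are then ergodic measures. Set $\delta_n=2^{-n}$ and let $\{k_n\}$ be a dense sequence in the unit ball of $C(X)$.

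\smallskip
\emph{The recursion.} Let $H_0\in C(X)$ and $\eta_1>0$ be arbitrary. Set $H_{1,j}=H_0$ for $j\in J_1$, $\cF_1=\{k_1\}$ and $a_0=1$. Given $\cF_n$, $\eta_n$, $a_{n-1}$ and $H_{n,j}$, $j\in J_n$, we proceed as follows.

Choose $b_n>0$ so small that $a_n=3b_n\#J_{n+1}$ satisfies
\begin{equation}\label{an}
a_n<a_{n-1},\qquad a_n\big(1+\max_j\|H_{n,j}\|\big)\le\delta_n .
\end{equation}
Apply Lemma \ref{localize} to $H_{n,j}$, $\mu_{n,j}$ and $\cF_n$, with $(b,B,\delta,\eta)=(b_n,n,\delta_n,\eta_n/4)$. This gives $\chi_n:X\to\Delta(J_n)$, functions $g_{n,j}$, and $H_n=\sum_j\chi_{n,j}H_{n,j}$. Let $\cF_{n+1}$ consist of $\cF_n$, $k_{n+1}$ and all sums $\sum_j\pm\chi_{n,j}$. Apply Lemma \ref{mix} to $M_n$, $H_n$, $g_{n,i}$, $\mu_{n+1,j}$ and $\cF_{n+1}$, with the same $(b,B,\delta,\eta)$. This gives functions $h_{n,j}$, $j\in J_{n+1}$, a function $t_n$ and a number $\eta'$. Set $H_{n+1,j}=H_n+h_{n,j}$ and choose $\eta_{n+1}>0$ such that
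\begin{equation}\label{eta}
\begin{gathered}
\eta_{n+1}\le\min\{\eta',\eta_n/2\},\qquad\eta_{n+1}\max_j\|h_{n,j}\|\le\eta_n/4,\\
\eta_{n+1}\le\exp\big(-n(1+\max_j\|H_{n+1,j}\|)\big).
\end{gathered}
\end{equation}

Since $H_{n+1}=H_n+\sum_j\chi_{n+1,j}h_{n,j}$ we have $\|\nabla H_{n+1}-\nabla H_n\|\le\eta_n/2$. The limit $F=\lim_n\nabla H_n$ therefore exists in $\mathcal B$, and
\begin{equation}\label{tail}
\|F-\nabla H_n\|\le\eta_n,\qquad\|F-\nabla H_{n+1,j}\|\le2\eta_n .
\end{equation}
In particular $\|F-\nabla H_0\|\le\eta_1$, which accounts for the density statement. If $m$ is $e^{\beta F}$-conformal and $0\le k\le1/\eta_n$, then $m(\{\varphi^k(x)\})\ge m(\{x\})e^{-|\beta|(2\|H_n\|+1)}$ by \eqref{tail}. Hence $m(\{x\})\le\eta_ne^{|\beta|(2\|H_n\|+1)}$, which tends to $0$ by \eqref{eta}. So $m$ has no atoms. It remains to show that $\mathcal C(F)$ is isomorphic to $S$.

\smallskip
\emph{Four estimates.} Below $O(\delta_n)$ denotes a quantity bounded by an absolute constant times $\delta_n$. For $m\in M(X)$ and $\zeta\in\Delta(J_n)$ set
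$$
x_n(m)=\big(m(\chi_{n,j})\big)_{j}\in\Delta(J_n),\qquad\rho_n^\beta(\zeta)=\sum_j\zeta_j\,\mu_{n,j}[\beta H_{n,j}]\in M(X).
$$
Note that $\|x_n(m)-x_n(m')\|\le\|m-m'\|_{\cF_{n+1}}$. By Lemma \ref{localize}, when $b_n\le|\beta|\le n$ and $\sigma=\mu[\beta H_n-|\beta|g_{n,i}]$ with $\mu\in M_\varphi(X)$,
\begin{equation}\label{sigma}
\|x_n(\sigma)-e_i\|=O(\delta_n),\qquad\|\sigma-\rho^\beta_n(e_i)\|_{\cF_n}=O(\delta_n).
\end{equation}
Hence $\|\sigma-\rho_n^\beta(x_n(\sigma))\|_{\cF_n}=O(\delta_n)$, and this estimate passes to the closed convex hull of these measures $\sigma$. By \eqref{eta} and \eqref{tail}, part 2) of Lemma \ref{mix} applies to $F$ with $\chi=\chi_{n+1}$. It follows that
\begin{equation}\label{E1}
\|m-\rho_n^\beta(x_n(m))\|_{\cF_n}=O(\delta_n)
\end{equation}
when $m$ is $e^{\beta F}$-conformal and $a_n\le|\beta|\le n$. For the same $\beta$ and all $\zeta\in\Delta(J_{n+1})$, part 1) of Lemma \ref{mix} and \eqref{sigma} give
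\begin{align}
\|\rho^\beta_{n+1}(\zeta)-\rho_n^\beta(M_n(\beta)\zeta)\|_{\cF_n}&=O(\delta_n),\label{E2}\\
\|x_n(\rho^\beta_{n+1}(\zeta))-M_n(\beta)\zeta\|&=O(\delta_n).\label{E3}
\end{align}
Finally let $|\beta|\le a_n$. By \eqref{an}, the measures $\mu[\beta H_n]$ and $\mu[\beta H_{n,i}]$ are then within $O(\delta_n)$ of $\mu$ in total variation, for every $\mu$. We use part 1) of Lemma \ref{mix}, together with \eqref{sigma} when $|\beta|\ge b_n$ and with $t_n(\beta)\le\delta_n$ when $|\beta|\le b_n$, and find for $s\in S_\beta$ that
\begin{equation}\label{E4}
\big\|\rho^\beta_{n+1}(\xi_{n+1}(s))-(1-t_n(\beta))r_{n+1}(s)-t_n(\beta)r_n(s)\big\|_{\cF_n}=O(\delta_n).
\end{equation}

\smallskip
\emph{The isomorphism.} Set $\iota_n(s)=\rho_n^{\pi(s)}(\xi_n(s))$. By \eqref{E2} these maps converge locally uniformly on $S\setminus S_0$ to a continuous fibrewise affine map $\iota:S\setminus S_0\to M(X)$, and
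\begin{equation}\label{iota}
\|\iota(s)-\iota_n(s)\|_{\cF_n}=O(\delta_n)\qquad(a_n\le|\pi(s)|\le n).
\end{equation}
The measure $\mu_{n,j}[\beta H_{n,j}]$ is $e^{\beta\nabla H_{n,j}}$-conformal, and $\nabla H_{n,j}\to F$ uniformly in $j$ by \eqref{tail}. So for $s\in S_\beta$ we have $\iota_n(s)\circ L_{-\beta F}-\iota_n(s)\to0$, and $\iota(s)$ is $e^{\beta F}$-conformal.

Set $\iota(s)=s$ for $s\in S_0$. To see that $\iota$ is continuous on $S$, let $s_k\to s\in S_0$ with $s_k\notin S_0$. For large $k$ there is an $n_k$ with $a_{n_k+1}\le|\pi(s_k)|<a_{n_k}$, and $n_k\to\infty$. By \eqref{iota} and \eqref{E4}, $\iota(s_k)$ agrees on $\cF_{n_k}$, up to $O(\delta_{n_k})$, with a convex combination of $r_{n_k}(s_k)$ and $r_{n_k+1}(s_k)$. Hence $\iota(s_k)\to s$ by 2) of Proposition \ref{limit}.

Fix $\beta\ne0$. For $s\in S_\beta$ and large $n$, \eqref{iota} and \eqref{E3} give $\|x_n(\iota(s))-\xi_n(s)\|=O(\delta_n)$. If $s,s'\in S_\beta$ and $\iota(s)=\iota(s')$, it follows that $\|\xi_n(s)-\xi_n(s')\|\to0$. This sequence is non-decreasing because the $M_n(\beta)$ are contractions. So it vanishes, and $s=s'$.

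Let $m$ be $e^{\beta F}$-conformal. By \eqref{E1} for $n+1$ and \eqref{E3},
$$
\|x_n(m)-M_n(\beta)x_{n+1}(m)\|=O(\delta_n)
$$
for large $n$. The limits $\zeta_k=\lim_nM_k(\beta)\cdots M_{n-1}(\beta)x_n(m)$ therefore exist and satisfy $\zeta_k=M_k(\beta)\zeta_{k+1}$, and $\|\zeta_n-x_n(m)\|=O(\delta_n)$ for large $n$. By Proposition \ref{limit} there is an $s\in S_\beta$ with $\xi_n(s)=\zeta_n$ for all $n$. Then $\iota_n(s)\to m$ by \eqref{E1}, i.e. $m=\iota(s)$. We have shown that $s\mapsto(\iota(s),\pi(s))$ is a continuous fibrewise affine bijection from $S$ onto $\mathcal C(F)$, and hence an isomorphism.
\end{proof}

For an orientation preserving circle diffeomorphism $f$, the $e^{\beta\log Df}$-conformal measures are called the automorphic measures of exponent $\beta$. When $f$ is $C^2$ and has irrational rotation number there is exactly one for each $\beta$, \cite{DY}. It is known that uniqueness can fail when $f$ is only $C^1$, \cite{DY}, \cite{CT}. The next corollary describes all the ways in which it can fail.

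\begin{cor}
Let $\theta$ be irrational and let $(S,\pi)$ be a proper simplex bundle such that $\pi(S)=\R$ and $S_0$ is a point. There is a minimal $C^1$ diffeomorphism $f$ of the circle with rotation number $\theta$ whose bundle $\mathcal C(\log Df)$ of automorphic measures is isomorphic to $(S,\pi)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main1} to the rotation $\varphi$ by $\theta$, and let $m$ be $e^F$-conformal. Since $m$ has full support and no atoms, $h(x)=m([0,x])$ defines a homeomorphism of $\R/\Z$ which takes $m$ to Lebesgue measure. Lebesgue measure is then $e^{F\circ h^{-1}}$-conformal for $f=h\circ\varphi\circ h^{-1}$, which means that $f$ is $C^1$ with $\log Df=F\circ h^{-1}$.
\end{proof}

\section{KMS states for a locally injective surjection}\label{general}

In this section a compact interval is non-empty, but it may be a point.

\subsection{Restrictions on the $\beta$-values}

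The first step in the next proof is the strong transitivity observed in \cite{CaT}.

\begin{lemma}\label{criterion}
Let $\varphi$ be an irreducible surjective local homeomorphism and $G\in C(X)$. Every $e^G$-conformal measure has full support. There is no such measure if and only if, for some $n\geq 1$, the function $\log L^n_{-G}(1)$ is strictly positive or strictly negative.
\end{lemma}

\begin{proof}
Write $L=L_{-G}$. Let $g\ge0$ be a non-zero element of $C(X)$ and set $V=\bigcup_{j\geq 0}\varphi^j(\{g>0\})$. The open sets $\varphi^{-k}(V)$ increase, and their union is $X$ by irreducibility. By compactness and surjectivity $V=X$. Hence $g'=\sum_{j=0}^kL^j(g)$ is strictly positive for some $k$. This gives the first assertion.

If $m$ is conformal, then $m(L^n(1))=1$, so $\log L^n(1)$ is neither strictly positive nor strictly negative. Assume that there is no conformal measure. Separating $0$ from the compact convex set $\{m\circ L-m:m\in M(X)\}$ we get $f\in C(X)$ and $\varepsilon>0$ with $L(f)\ge f+\varepsilon$. If $f\le0$, then $g=-f$ satisfies $0\le L(g)\le g-\varepsilon$. Thus $g\geq\varepsilon$ and $L(g)\le cg$ with $c<1$, and $L^n(1)\to0$ uniformly. Otherwise $g=\max\{f,0\}$ is non-zero and $L(g)\ge\max\{L(f),0\}\ge cg$ with $c=1+\varepsilon/\|g\|$. Then also $L(g')\ge cg'$, and $L^n(1)\to\infty$ uniformly.
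\end{proof}

\begin{lemma}\label{interval}
Let $\varphi$ be an irreducible surjective local homeomorphism which is not injective, and let $K$ be the set of inverse temperatures of $\alpha^F$. Then $K=\{\beta\ne0:1/\beta\in I\}$ for a compact interval $I$. If $F=1$, then $K$ is a compact interval in $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $L_0(1)\ge1$ and $L_0(1)\ne1$. Since conformal measures have full support, $0\notin K$. As $K$ is closed, the set $\mathcal T=\{1/\beta:\beta\in K\}$ is bounded, and closed in $\R\setminus\{0\}$. For $\tau\ne0$ consider
$$
\tau\log L^n_{-F/\tau}(1)(x)=\tau\log\sum_{y\in\varphi^{-n}(x)}e^{u(y)/\tau},\qquad\text{where }u=-nA_nF .
$$
This is a non-decreasing function of $\tau$ on $\R\setminus\{0\}$. Indeed, it is non-decreasing on each half-line by the monotonicity of $\ell^p$-norms, and it is at most $\min_y u(y)$ for $\tau<0$ and at least $\max_y u(y)$ for $\tau>0$. By Lemma \ref{criterion}, if $\tau\neq0$ is not in $\mathcal T$, then $\mathcal T$ either has no element above $\tau$ or has no element below $\tau$. So $\mathcal T=I\setminus\{0\}$, where $I$ is the closed convex hull of $\mathcal T$, or $I=\{0\}$ when $\mathcal T=\emptyset$.

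When $F=1$, we have $\beta\in K$ if and only if $m\circ L_0=e^\beta m$ for some $m\in M(X)$. Thus $K\subseteq(0,\log\|L_0(1)\|]$. Since the spectral radius of $L_0$ is such an eigenvalue by Theorem 6.9 of \cite{Th1}, $K$ is not empty.
\end{proof}

\subsection{Existence of actions with a given bundle}

We first need a system which determines the set of temperatures and contributes nothing else.

\begin{lemma}\label{base}
There is a minimal homeomorphism $T$ of the Cantor set $Y$ with the following property. For each compact interval $I$ there is a $G\in C(Y)$ with $G>\min I-1$ such that, for $\beta\ne0$ and $\tau\in\R$, the number of $e^{\beta(G-\tau)}$-conformal measures for $T$ is one when $\tau\in I$ and zero when $\tau\notin I$.
\end{lemma}

\begin{proof}
We define numbers $1=\ell_0<\ell_1<\cdots$ recursively, and set $D_n=\{-1,0,\dots,\ell_n+1\}$ and $R_n=2^{\ell_n^2}$. Consider the words over $D_n$ of the form
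\begin{equation}\label{word}
(-1)^*\,0^*\,1^*\cdots\ell_n^*\,(\ell_n+1)^*\,\ell_n^*\cdots1^*\,0^*\,(-1)^*,
\end{equation}
where each star indicates a run of length at least $R_n$. Let the shortest of them have length $p_0$, and let $\Sigma_0$ be the sum of its letters. When $p$ is large, $(k-\Sigma_0)/(p-p_0)\in[-1,\ell_n+1]$ for all integers $k\in[-1,p\ell_n+1]$, so $k-\Sigma_0$ is a sum of $p-p_0$ elements of $D_n$. Set $\ell_{n+1}=p\ell_n$. By prolonging the runs we get for each $k\in D_{n+1}$ a word $w_n(k)$ of the form \eqref{word} with length $p$ and sum $k$.

These words define an ordered Bratteli diagram with vertex sets $D_n$, where the edges into $k\in D_{n+1}$ are listed by $w_n(k)$ and each vertex of $D_0$ is joined to the top vertex by one edge. Every word contains all letters, and begins and ends with $-1$, so the diagram is simple and properly ordered. Its Vershik map $T$ is a minimal homeomorphism of a Cantor set $Y$ with the following structure, \cite{HPS}. There are clopen sets $B_{n,k}$, $k\in D_n$, such that the sets $T^j(B_{n,k})$, $0\le j<\ell_n$, form a partition of $Y$. These partitions refine each other and generate the topology. The set $B_n=\bigcup_kB_{n,k}$ is invariant under $T^{\ell_n}$. If $\kappa:B_n\to D_n$ is the function equal to $k$ on $B_{n,k}$, the values of $\kappa$ along an orbit of $T^{\ell_n}$ form a concatenation of words $w_n(k')$. Let $G$ be equal to $k$ on $B_{0,k}$. By induction $\sum_{j<\ell_n}G\circ T^j=\kappa$ on $B_n$. In particular $\mu(G)\in[0,1]$ for all $\mu\in M_T(Y)$.

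We count the conformal measures for this $G$. Fix $\beta\ne0$ and $\tau$; the constants below depend only on these two numbers. Let $\nu$ be $e^{\beta(G-\tau)}$-conformal. Fix $n$ and set $b_k=\nu(B_{n,k})$, $\gamma(k)=e^{\beta(k-\tau\ell_n)}-1$ and $k_0=\lfloor\tau\ell_n\rfloor$. For $0\le j<\ell_n$ we have $\nu(T^j(B_{n,k}))=c_{j,k}b_k$, where $c_{j,k}$ does not depend on $\nu$. The numbers $Z_k=\sum_jc_{j,k}$ satisfy $1\le Z_k\le C^{\ell_n}$ for a constant $C$, and $\sum_kZ_kb_k=1$. Conformality gives
\begin{equation}\label{flux}
\int_{B_n}h\cdot(\gamma\circ\kappa)\,d\nu=\int_{B_n}(h\circ T^{-\ell_n}-h)\,d\nu
\end{equation}
for all $h\in C(B_n)$. Take $h=\max\{0,1-d/R_n\}$, where
$$
d(y)=\inf\{|i|:\kappa(T^{i\ell_n}(y))\ge k_0+2\}.
$$
The right-hand side of \eqref{flux} is at most $1/R_n$ in modulus. By \eqref{word} we have $\kappa\ge k_0+1$ where $h>0$, so the integrand on the left does not change sign. Hence $\sum_{k\ge k_0+2}|\gamma(k)|b_k\le1/R_n$, and in the same way $\sum_{k\le k_0-1}|\gamma(k)|b_k\le1/R_n$. Since $|\gamma(k)|\ge1-e^{-|\beta|}$ in both sums,
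\begin{equation}\label{outliers}
\sum_{k\ne k_0,k_0+1}(1+|\gamma(k)|)b_k=O(1/R_n).
\end{equation}
If $\tau\notin[0,1]$, this sum includes all $k\in D_n$ when $n$ is large, and we get the contradiction $1=O(C^{\ell_n}/R_n)$.

Let $\tau\in[0,1]$. By \eqref{outliers}, and \eqref{flux} with $h=1$,
\begin{align*}
\gamma(k_0)b_{k_0}+\gamma(k_0+1)b_{k_0+1}&=O(1/R_n),\\
Z_{k_0}b_{k_0}+Z_{k_0+1}b_{k_0+1}&=1+O(C^{\ell_n}/R_n).
\end{align*}
The numbers $\gamma(k_0)$ and $\gamma(k_0+1)$ are bounded and their product is $\le 0$, so the determinant of this system has modulus at least $|\gamma(k_0+1)-\gamma(k_0)|\ge e^{-|\beta|}|e^\beta-1|$. Two conformal measures therefore differ by $O(C^{2\ell_n}/R_n)$ on every union of sets from the $n$'th partition. Letting $n\to\infty$ we see that they are equal. If there were no conformal measure, then by Lemma \ref{criterion} some average $A_NG-\tau$ would be strictly positive or strictly negative, and $A_{\ell_n}G-\tau$ would be bounded away from $0$ for large $n$. But $|A_{\ell_n}G-\tau|\le1/\ell_n$ on $B_{n,k_0}$. So $G$ has the required conformal measures for $I=[0,1]$.

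For $I=[v,v+u]$ with $u>0$ we use $uG+v$. For $I=\{v\}$ we use $F_0+v$, where $F_0\in\mathcal B$ is obtained from Theorem \ref{main1}, applied to $T$ and the bundle $(M_T(Y)\times\{0\})\cup(\{\mu_0\}\times\R)$ for some $\mu_0\in M_T(Y)$. In this case there is no conformal measure for $\tau\ne v$ because $A_NF_0\to0$ uniformly. In both cases the integrals of the function with respect to the invariant measures lie in $I$, so for large $N$ its average under $A_N$ exceeds $\min I-1$. Passing to this average only adds a coboundary, which does not change the number of conformal measures.
\end{proof}

Consider now an action of $\Z^d$ on a compact metric space $Z$, a continuous cocycle $c:\Z^d\times Z\to\R$, and elements $g_1,\dots,g_N$ which generate $\Z^d$ as a group. On $W=Z\times\{1,\dots,N\}^{\mathbb N}$ define
$$
\Phi(z,\omega_1\omega_2\cdots)=(g_{\omega_1}\cdot z,\omega_2\omega_3\cdots),\qquad F_c(z,\omega)=c(g_{\omega_1},z).
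$$
Then $\Phi$ is an $N$-to-$1$ local homeomorphism. Given $\beta$, define positive operators $P_g$ on $C(Z)$ by $P_g(f)(g\cdot z)=e^{-\beta c(g,z)}f(z)$. The cocycle identity says that $P_gP_h=P_{g+h}$. Set
$$
E_\beta=\Big\{\lambda\in M(Z):\ \sum_{a=1}^N\lambda\circ P_{g_a}=\lambda\Big\}.
$$

\begin{lemma}\label{CD}
If the action is minimal, then $\Phi$ is irreducible. The marginal on $Z$ gives an affine bijection from the $e^{\beta F_c}$-conformal measures onto $E_\beta$, and every extreme point $\lambda$ of $E_\beta$ satisfies $\lambda\circ P_g\in\R\lambda$ for all $g\in\Z^d$.
\end{lemma}

\begin{proof}
Assume that the action is minimal. A minimal closed invariant set for the semigroup generated by the $-g_a$ is mapped onto itself by each $-g_a$, by commutativity, and hence it is $Z$. So all orbits of this semigroup are dense. It follows that $\bigcup_n\Phi^{-n}(w)$ is dense for every $w\in W$, and $\Phi$ is irreducible.

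For a letter $a$ and a word $u$ we have $L_{-\beta F_c}(f\otimes1_{[au]})=P_{g_a}(f)\otimes1_{[u]}$, where $[u]$ is the cylinder set. Thus a measure $m$ with marginal $\lambda$ is conformal if and only if
$$
m(f\otimes1_{[a_1\cdots a_n]})=\lambda(P_{g_{a_1}+\dots+g_{a_n}}(f))
$$
for all $f$ and all words. These formulas define a measure if and only if $\lambda\in E_\beta$. When $\lambda\in E_\beta$, the measures $\lambda\circ P_{g_a}$ are positive multiples of elements of $E_\beta$, and their sum is $\lambda$. If $\lambda$ is extreme they are multiples of $\lambda$, and since the $g_a$ generate $\Z^d$ so is every $\lambda\circ P_g$.
\end{proof}

\begin{thm}\label{main2}
Let $(S,\pi)$ be a proper simplex bundle. The following are equivalent.
\begin{enumerate}
\item[1)] There is a locally injective continuous surjection $\varphi$ of a compact metric space such that $C^*_r(\Gamma_\varphi)$ is simple and $(S,\pi)$ is isomorphic to the KMS bundle of a generalized gauge action on $C^*_r(\Gamma_\varphi)$.
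\item[2)] $\pi(S)$ is $\{0\}$, or $\R$, or $\{\beta\ne0:1/\beta\in I\}$ for a compact interval $I$.
\end{enumerate}
In the third case $\varphi$ can be taken to be a $2$-to-$1$ local homeomorphism of the Cantor set which does not depend on $(S,\pi)$.
\end{thm}

\begin{proof}
That 1) implies 2) follows from Section \ref{recap}, Theorem \ref{main1} and Lemma \ref{interval}. Assume 2) and set $K=\pi(S)$. By a theorem of Downarowicz, \cite{Do}, every non-empty metrizable Choquet simplex is the simplex of invariant measures of a minimal homeomorphism of the Cantor set. So Theorem \ref{main1} gives 1) when $K$ is $\{0\}$ or $\R$.

Let $K=\{\beta\ne0:1/\beta\in I\}$. We extend $S$ to a proper simplex bundle $S'$ with one-point fibres over $\R\setminus K$. To do so, embed $S$ by \eqref{embed}, choose a point in the fibre over each endpoint of a component of $\R\setminus K$, and join these points by line segments over the bounded components. Over the unbounded components use constant sections. Let $\phi:X\to X$ be the dyadic odometer, which is uniquely ergodic. By Theorem \ref{main1} there is an $F\in\mathcal B$ with $\|F\|<1$ and $\mathcal C(F)\cong S'$.

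Take $(Y,T)$ from Lemma \ref{base}, and let $G$ be the function which belongs to the interval $(\log2)I$. Let the generators $e_1,e_2$ of $\Z^2$ act on $Z=Y\times X$ by $T\times\operatorname{id}$ and $\operatorname{id}\times\phi$, and let $c$ be the cocycle with $c(e_1,(y,x))=G(y)$ and $c(e_2,(y,x))=F(x)$. Take $g_1=e_1+e_2$ and $g_2=e_1+2e_2$, so that
$$
\Phi(y,x,\omega_1\omega_2\cdots)=(T(y),\phi^{\omega_1}(x),\omega_2\omega_3\cdots)
$$
on the Cantor set $Y\times X\times\{1,2\}^{\mathbb N}$. This map has no periodic points, and it is irreducible by Lemma \ref{CD}. Hence $C^*_r(\Gamma_\Phi)$ is simple and the KMS bundle of $\alpha^{F_c}$ is $\mathcal C(F_c)$.

Let $\lambda$ be an extreme point of $E_\beta$. By Lemma \ref{CD}, $\lambda\circ P_{e_i}=t_i\lambda$ for some $t_i>0$. Since $A_nF\to0$ uniformly, $t_2^n=\lambda(P_{e_2}^n(1))=e^{o(n)}$. So $t_2=1$, and then $t_1=1/2$ because $\lambda\in E_\beta$. In particular $\beta\ne0$. For every strictly positive $f\in C(X)$ the measure $\lambda(\,\cdot\otimes f)$ on $Y$ is a multiple of an $e^{\beta G-\log2}$-conformal measure. By Lemma \ref{base}, with $\tau=(\log2)/\beta$, such a measure exists only when $\beta\in K$, and then there is exactly one, say $\nu_\beta$. It follows that $\lambda=\nu_\beta\otimes m$, where $m$ is $e^{\beta F}$-conformal for $\phi$. For $\beta\in K$ the measures of this form make up a closed convex subset of $E_\beta$, so by the Krein--Milman theorem they exhaust $E_\beta$. For $\beta\notin K$ we have $E_\beta=\emptyset$. The marginal on $X$ is therefore a continuous fibrewise affine bijection from $\mathcal C(F_c)$ onto the part of $\mathcal C(F)$ over $K$, which is isomorphic to $S$.
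\end{proof}

\begin{remark}
Without simplicity, every proper simplex bundle with $S_0=\emptyset$ is the KMS bundle of a generalized gauge action. Indeed, the extension $S'$ can be constructed in the same way for any closed set $K$. In the last proof we can then let $Y$ be the compact set $\{0\}\cup\{(\log2)/\beta:\beta\in K\}$, with $T=\operatorname{id}$ and $G(y)=y$.
\end{remark}

\subsection{The gauge action}

To replace the potential by the constant $1$ we make it integer-valued and build a tower. In general such operations change the normalization of the conformal measures, and this can change the simplex, cf. \cite{Th3}. In the following proof the normalizing constants depend only on $\beta$.

\begin{thm}\label{main3}
Let $(S,\pi)$ be a proper simplex bundle. The following are equivalent.
\begin{enumerate}
\item[1)] There is a locally injective continuous surjection $\varphi$ of a compact metric space such that $C^*_r(\Gamma_\varphi)$ is simple and $(S,\pi)$ is isomorphic to the KMS bundle of the gauge action on $C^*_r(\Gamma_\varphi)$.
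\item[2)] $\pi(S)$ is $\{0\}$ or a compact interval in $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a homeomorphism the only inverse temperature of the gauge action is $0$. Together with Lemma \ref{interval} this shows that 1) implies 2). The case $\pi(S)=\{0\}$ of the converse follows from \cite{Do}. Let $K=\pi(S)$ be a compact interval in $(0,\infty)$, and let $(X,\phi)$ and $F$ be as in the proof of Theorem \ref{main2}. Fix an irrational $\gamma>0$ and set
$$
\tau(\beta)=\beta^{-1}\log(N-1+e^{-\beta\gamma}),
$$
where $N\ge3$ is so large that $\tau\ge3$ on $K$. The function $\tau$ is negative on $(-\infty,0)$ and strictly decreasing on $(0,\infty)$, so $\tau(\beta)\in\tau(K)$ only when $\beta\in K$. Let $G>2$ be the function which Lemma \ref{base} gives for the interval $\tau(K)$.

Let $\Z^3$ act on $Z'=Y\times X\times\R/\Z$ by
\begin{gather*}
e_1\cdot(y,x,\theta)=(T(y),x,\theta+G(y)),\qquad e_2\cdot(y,x,\theta)=(y,\phi(x),\theta+F(x)),\\
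e_3\cdot(y,x,\theta)=(y,x,\theta+\gamma).
\end{gather*}
This action is minimal. Let $c$ be the cocycle which takes the values $G(y)$, $F(x)$ and $\gamma$ on $e_1$, $e_2$ and $e_3$. Let $\vartheta:Z'\to[0,1)$ be the representative of the last coordinate, and let $Z_0$ be the dense invariant set of points whose orbits avoid $\{\vartheta=0\}$. Let $Z$ be the closure of
$$
\{(z,(\vartheta(g\cdot z))_{g}):z\in Z_0\}\subseteq Z'\times[0,1]^{\Z^3}.
$$
The action and the function $\vartheta$ extend continuously from $Z_0$ to $Z$, and we pull $c$ back to $Z$. The factor map $Z\to Z'$ is one-to-one over $Z_0$, and the pre-image of $Z_0$ is dense. So the action on $Z$ is minimal, and every measure concentrated on $Z_0$ has a unique lift to $Z$.

Define $W$, $\Phi$ and $F_c$ from $g_1=e_1+e_3$, $g_2=e_1+e_2$ and $g_3=\dots=g_N=e_1$. Then $\Phi$ is irreducible and has no periodic points, and $F_c>1$. Let $\lambda$ be an extreme point of $E_\beta$, with $\lambda\circ P_{e_i}=t_i\lambda$. Since $c(e_3,\cdot)$ is constant, $t_3=e^{-\beta\gamma}$ and $\lambda$ is invariant under $e_3$. The image of $\lambda$ in $Z'$ is therefore the product of a measure on $Y\times X$ with Lebesgue measure, and in particular it is concentrated on $Z_0$. As before $t_2=1$, and hence $t_1=(N-1+e^{-\beta\gamma})^{-1}$. The argument in the proof of Theorem \ref{main2} now shows that $E_\beta=\emptyset$ for $\beta\notin K$. For $\beta\in K$ it shows that $E_\beta$ consists of the lifts of the measures $\nu_\beta\otimes m\otimes\mathrm{Leb}$, where $\nu_\beta$ is the $e^{\beta(G-\tau(\beta))}$-conformal measure and $m$ is $e^{\beta F}$-conformal. So $\mathcal C(F_c)\cong S$.

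Regard $\vartheta$ as a function on $W$ and set $r=F_c+\vartheta-\vartheta\circ\Phi$. This function is continuous and strictly positive. It takes integer values over $Z_0$, and hence everywhere. The map $m\mapsto m[-\beta\vartheta]$ is a bijection from the $e^{\beta F_c}$-conformal measures onto the $e^{\beta r}$-conformal measures. It is affine because $m(e^{-\beta\vartheta})=\int_0^1e^{-\beta\theta}\,d\theta$ does not depend on $m$. Thus $\mathcal C(r)\cong S$.

Finally, let $\varphi$ be the map on $\{(w,k)\in W\times\Z:0\le k<r(w)\}$ given by
$$
\varphi(w,k)=\begin{cases}(w,k+1)&\text{when }k+1<r(w),\\ (\Phi(w),0)&\text{when }k+1=r(w).\end{cases}
$$
It is an irreducible surjective local homeomorphism without periodic points, so $C^*_r(\Gamma_\varphi)$ is simple. A probability measure is $e^\beta$-conformal for $\varphi$ if and only if it is proportional to
$$
\sum_{k\ge0}e^{\beta k}\,m|_{\{r>k\}}\otimes\delta_k
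$$
for an $e^{\beta r}$-conformal measure $m$ on $W$. For such an $m$ we have $\beta\in K$ and $m(e^{\beta r})=m(L_{-\beta r}(e^{\beta r}))=N$. The total mass of the displayed measure is therefore
$$
\int_W\frac{e^{\beta r}-1}{e^\beta-1}\,dm=\frac{N-1}{e^\beta-1},
$$
which does not depend on $m$. It follows that the KMS bundle of the gauge action on $C^*_r(\Gamma_\varphi)$ is isomorphic to $\mathcal C(r)$, and hence to $S$.
\end{proof}

\begin{example}
Let $\Delta$ be a metrizable Choquet simplex, $s\in\Delta$, and let $C$ be a closed subset of $[1,2]$, for instance a Cantor set. Then $(\{s\}\times[1,2])\cup(\Delta\times C)$ is a proper simplex bundle. By Theorem \ref{main3} there is a local homeomorphism $\varphi$ such that $C^*_r(\Gamma_\varphi)$ is simple and the simplex of $\beta$-KMS states for the gauge action is $\Delta$ for $\beta\in C$, a point for $\beta\in[1,2]\setminus C$, and empty for all other $\beta$. On the other hand, by Theorem \ref{main2} no generalized gauge action on a simple $C^*_r(\Gamma_\varphi)$ has KMS states for $\beta=1$ and $\beta=2$ only.
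\end{example}

\end{document}
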